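\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem-A}{Theorem A}
\newtheorem*{proposition-B}{Proposition B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\G{\mathrm{G}}
\def\K{\mathrm{K}}
\def\R{\mathrm{R}}
\def\SS{\mathrm{S}}
\def\T{\mathrm{T}}
\def\e{\mathrm{e}}
\def\bbA{\mathbb{A}}
\def\bbC{\mathbb{C}}
\def\bbN{\mathbb{N}}
\def\bbQ{\mathbb{Q}}
\def\bbZ{\mathbb{Z}}
\def\calO{\mathcal{O}}
\def\fraku{\mathfrak{u}}
\def\frakL{\mathfrak{L}}
\def\frakM{\mathfrak{M}}
\def\bfF{\mathbf{F}}
\def\bfU{\mathbf{U}}
\def\NK{\mathbf{NK}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
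\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}

\title[Hall algebras and quantum loop algebras]
{K-theoretic Hall algebras and quantum loop algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Varagnolo and Vasserot which identifies the nilpotent
K-theoretic Hall algebra of a preprojective algebra of finite or affine type with the positive half
of a quantum loop algebra. It applies to every simply laced quiver.
The injectivity comes from the nilpotence of one adjoint action and the Nullstellensatz.
For quivers with multiple edges we show that the surjectivity statement needs a correction,
and we prove the corrected statement.
\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{Introduction}
Two algebras over $\R=\bbQ[q,q^{-1}]$ are attached to a Kac-Moody quiver $Q$, that is,
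to a finite quiver without edge loops.
The first is the nilpotent K-theoretic Hall algebra $\NK(\Pi_Q)$, built from equivariant coherent
sheaves on the varieties of nilpotent representations of the preprojective algebra $\Pi_Q$.
The second is the divided power form $\bfU^+$ of the Drinfeld half of the quantum loop algebra of $Q$.
Varagnolo and Vasserot compared them in \cite[thm.~A]{VV}.
The purpose of this paper is to give a short proof of their theorem, in the following form.
We call $Q$ \emph{simply laced} if any two vertices are joined by at most one edge.

\begin{theorem-A}
Fix a Kac-Moody quiver $Q$ and a normal weight function on its double.
\begin{itemize}[leftmargin=8mm]
\item[$\mathrm{(a)}$]
The algebra $\NK(\Pi_Q)$ is the image of $\bfU^+$ under an $\bbN^{Q_0}$-graded $\R$-algebra
homomorphism $\phi$.
\item[$\mathrm{(b)}$]
The map $\phi$ is an isomorphism if $Q$ is simply laced. This includes all finite types and
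all affine types other than $A_1^{(1)}$.\qed
\end{itemize}
\end{theorem-A}

For simply laced quivers, hence in all cases of part (b), our $\bfU^+$ is the algebra of \cite{VV}.
For two vertices joined by $b\geqslant 2$ edges we use Nakajima's quadratic relation
\cite[\S1.2]{N01}, whose coefficients have degree $b$, whereas in \cite{VV} the coefficients are
linear. This change cannot be avoided, because part (a) is false as printed there for such quivers.
Let ${}'\bfU^+$ be the algebra defined with the linear coefficients, and let $\rho$ be the usual
map from $\NK(\Pi_Q)$ to the shuffle algebra.

\begin{proposition-B}
Assume that $Q$ is not simply laced. Then no graded $\R$-algebra homomorphism
${}'\bfU^+\to\NK(\Pi_Q)$ is surjective, but ${}'\bfU^+$ maps onto $\rho(\NK(\Pi_Q))$.\qed
\end{proposition-B}

The proof in \cite{VV} has two hard parts.
To check the relations, it first shows that the Hall algebra has no torsion over a ring of symmetric
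Laurent polynomials. This uses dimensional reduction, a stratification by nilpotent orbits and
topological K-theory.
The injectivity is then obtained by counting dimensions at $q=1$. This uses Enriquez's
presentation of toroidal Lie algebras \cite{E03}, equivariant Riemann-Roch, and the formula for
the Betti numbers of the nilpotent stack in terms of Kac polynomials \cite{SV}.

We need neither part. The relations are checked by hand on a union of two vector spaces.
For the injectivity, take a nonzero element $y$ of the kernel, of minimal degree.
After a shift of indices, the relations force the adjoint action of each $\e_{i,0}$ to be nilpotent
on $y$. By minimality, this forces some explicit rational functions to be polynomials at each point
of the support of $y$. The coordinates of such a point then form a finite set which is
stable under multiplication by $q$, and this is absurd.
The torsion freeness in the simply laced case comes out as a corollary.

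\subsection{Relations with earlier works}
The closest work after \cite{VV} is that of Negu\c{t} \cite{Ne}. He determines the kernel of the
shuffle realization for every symmetric Cartan matrix. In particular Proposition \ref{prop:inj} below
is due to him, and to Negu\c{t} and Tsymbaliuk \cite{NT21} in finite type. Only our proof of it is new.
The proof in \cite{Ne} goes through a pairing defined by contour integrals, the description of the
shuffle algebra by wheel conditions, and the combinatorics of words. The recent extensions
\cite{NW}, \cite{NT26} rest on the same duality. None of these tools appears here.
It is also observed in \cite{Ne} that $\rho$ is not injective for general $Q$.
Proposition B makes explicit a consequence of this phenomenon.

Several ideas below are borrowed. The study of a relation of minimal degree goes back to Gabber and
Kac \cite{GK}. That nilpotence produces Drinfeld polynomials is due to Chari and Pressley \cite{CP}.
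The final contradiction is the right-negativity argument of Frenkel and Mukhin \cite{FM}.
Our map $\Delta$ is Drinfeld's coproduct with one factor evaluated on a $q$-string, a specialization
familiar from the shuffle algebras of Feigin, Odesskii and Enriquez \cite{FO}, \cite{E00}.
The reduction of the Serre relation to its constant term is due to Grojnowski, see
\cite[\S10.4]{N01}. Proposition \ref{prop:gen} is proved as in \cite{SV} and \cite[\S2.3.5]{VV},
by an induction which goes back to Lusztig \cite{L91}. In Proposition \ref{prop:free} we use the
retraction of \cite[\S2.4.1]{VV}, but we replace the appeal to \cite[thm.~7.3.5]{N01} by the
classical argument of Atiyah and Bott \cite{AB}.

\subsection{Notation}
Varieties are complex. Set $\K=\bbQ(q)$ and $H_c=H\times\bbC^\times$ for any linear group $H$,
with $q$ the standard character of $\bbC^\times$.
Let $\G_0^H(X)$ be the Grothendieck group of $H$-equivariant coherent sheaves on $X$, tensored
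with $\bbQ$, and let $\R_H=\G_0^H(\mathrm{pt})$.
For a representation or a vector bundle $M$ we set $\lambda(M)=\sum_k(-1)^k[\Lambda^kM^*]$.
We use freely the localization sequence, the Thom and induction isomorphisms, and the
self-intersection formula, see \cite[ch.~5]{CG}.
References to \cite{VV} are to the arXiv version.

\section{Hall algebras and quantum loop algebras}

\subsection{The nilpotent Hall algebra}

\subsubsection{Quivers}
Let $(a_{ij})$ be the Cartan matrix of $Q$, and let $(\alpha_i,\alpha_j)=a_{ij}$ be the
associated form on $\bbZ^{Q_0}$. The double quiver $\bar Q$ has arrows $h$ and $h'$ for each
$h\in Q_1$. A weight function $h\mapsto q_h\in q^\bbZ$ on $\bar Q$ is \emph{normal} if
$q_hq_{h'}=q^2$, if the arrows of $Q$ increase for a fixed total order on $Q_0$, and if, for
$i\neq j$ and $b=-a_{ij}$, the arrows $i\to j$ of $\bar Q$ have the weights
$q^{2-b},q^{4-b},\dots,q^{b}$.

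Let $V$ be a $Q_0$-graded vector space of dimension $\beta\in\bbN^{Q_0}$, and set
$|\beta|=\sum_i\beta_i$. The group $G=G_\beta=\prod_iGL(V_i)$ acts on the space $\bar X_\beta$ of
representations of $\bar Q$ on $V$, and $\bbC^\times$ acts on $x_h$ through $q_h$.
The moment map $\mu(x)=\sum_{h\in Q_1}[x_h,x_{h'}]$ has weight $q^2$.
Let $N_\beta$ be the variety of nilpotent representations in $\mu^{-1}(0)$. We set
$$\NK=\NK(\Pi_Q)=\bigoplus_\beta\NK_\beta\quad,\quad\NK_\beta=\G_0^{G_c}(N_\beta).$$
The group $\NK_\beta$ is a module over the ring $\SS_\beta=\R_{G_c}$. This is the ring of Laurent
polynomials over $\R$ in variables $x_{i,r}$, with $1\leqslant r\leqslant\beta_i$, which are
symmetric in the variables of each \emph{colour} $i$.
Since $N_{r\alpha_i}=\{0\}$, we have $\NK_{r\alpha_i}=\SS_{r\alpha_i}$.

\subsubsection{The product}
We recall the product of \cite[\S2.2]{VV} at the level of Grothendieck groups.
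Fix a graded flag $V=V^0\supset\dots\supset V^n=0$ with $\dim V^{k-1}/V^k=\gamma_k$.
Let $P\subset G$ be its stabilizer, $L$ the Levi quotient of $P$, and $\fraku$ the Lie algebra of
its unipotent radical. Let $\bar X_P$ be the space of representations which preserve the flag.
Let $\bar X_U$ be the subspace of those which vanish on the associated graded, and
$X_U\subset\bar X_U$ the summand given by the arrows of $Q$.
Let $Z_P\subset\bar X_P$ be the inverse image of $\prod_kN_{\gamma_k}$, and
$\varpi:Z_P\to\prod_kN_{\gamma_k}$ the projection.
The map $\mu$ restricts to a map $Z_P\to\fraku$, with Koszul complex $\Kos(\mu)$ and zero set
$N_P=N_\beta\cap\bar X_P$. Let $p:G\times_PN_P\to N_\beta$ be the action map. It is proper.
For $\xi_k\in\NK_{\gamma_k}$ we have
\begin{equation}\label{product}
\xi_1\circ\dots\circ\xi_n=
p_*\big(\Omega\otimes\Kos(\mu)\otimes\varpi^*(\xi_1\boxtimes\dots\boxtimes\xi_n)\big).
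\end{equation}
The class in brackets lies in $\G_0^{P_c}(N_P)=\G_0^{G_c}(G\times_PN_P)$. The twist is
$$\Omega=(-1)^{\dim\fraku+\dim X_U}\det(\fraku)\otimes\det(X_U)^{-1},$$
where the determinants are characters of $P$ on which $\bbC^\times$ acts trivially.
The product $\circ$ is associative, and \eqref{product} computes its iterates.

\subsubsection{The shuffle formula}
Let $\rho:\NK_\beta\to\G_0^{G_c}(\bar X_\beta)=\SS_\beta$ be the direct image.
Take $n=2$ in \eqref{product}. By the Weyl character formula,
\begin{equation}\label{shuffle}
\rho(\xi_1\circ\xi_2)=
\Sym\Big(\rho(\xi_1)\,\rho(\xi_2)\,\Omega\,
\frac{\lambda(q^2\fraku)\,\lambda(\bar X_\beta/\bar X_P)}{\lambda(\fraku^*)}\Big)
=\Sym\Big(\rho(\xi_1)\,\rho(\xi_2)\prod_{z,w}\zeta_{ij}(z,w)\Big).
\end{equation}
Here $\Sym$ is the sum over all shuffles, $z$ runs over the variables of $\xi_1$ and $w$ over those
of $\xi_2$, and $i$, $j$ are their colours. With $b=-a_{ij}$, the kernel is
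$$\zeta_{ii}(z,w)=\frac{q^{-2}z-w}{z-w}\quad,\quad
\zeta_{ij}(z,w)=\prod_{s=0}^{b-1}(z-q^{2s-b}w)\cdot
\begin{cases}(-w)^{-b}&\text{if }i<j,\\ z^{-b}&\text{if }i>j.\end{cases}$$
Cancelling common factors gives, for all $i$ and $j$,
\begin{equation}\label{g}
g_{ij}(z,w):=\frac{\zeta_{ij}(z,w)}{\zeta_{ji}(w,z)}=\frac{z-q^{a_{ij}}w}{q^{a_{ij}}z-w}.
\end{equation}

\begin{remark}
Our twist is normalized so as to give the shuffle product used in \cite{VV}.
Indeed, dividing $\rho$ by $\prod_{i<j}\prod_{r,s}\zeta_{ji}(x_{j,s},x_{i,r})$ turns our kernel into
the kernel $\zeta^\bullet$ of \cite[\S2.3.2]{VV}.
The twist displayed in \cite[\S2.2.2]{VV} involves $X_U$ only. The factor $\pm\det(\fraku)$ enters
there through the form in which the Weyl formula is applied, and the power of $q$ is adjusted
in \cite[\S2.3.8]{VV}.
\end{remark}

\subsection{The quantum loop algebra}

\subsubsection{Generators and relations}
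Let $\bfF$ be the free $\K$-algebra on elements $\e_{i,n}$ of degree $\alpha_i$, with
$i\in Q_0$ and $n\in\bbZ$. Set $\e_i=\e_{i,0}$ and $\e_i(z)=\sum_n\e_{i,n}z^{-n}$.
Let $\bfU^+_\K=\bfF/J$ be the quotient by the following relations, in which $i\neq j$,
$b=-a_{ij}$ and $l=b+1$:
\begin{gather}
(q^2z-w)\,\e_i(z)\,\e_i(w)=(z-q^2w)\,\e_i(w)\,\e_i(z),\label{R1}\\
\prod_{s=0}^{b-1}(q^{2s-b}z-w)\,\e_i(z)\,\e_j(w)=
\prod_{s=0}^{b-1}(z-q^{2s-b}w)\,\e_j(w)\,\e_i(z),\label{R2}\\
\Sym_z\sum_{k=0}^l(-1)^k\begin{bmatrix}l\\k\end{bmatrix}_q
\e_i(z_1)\cdots\e_i(z_k)\,\e_j(w)\,\e_i(z_{k+1})\cdots\e_i(z_l)=0.\label{R3}
\end{gather}
We define the divided powers by
$\e_{i,n}^{(r)}=\e_{i,n}^r\big/\prod_{k=1}^r\frac{1-q^{-2k}}{1-q^{-2}}$.
They differ from the symmetric ones by a power of $q$. They generate an $\R$-subalgebra
$\widetilde\bfU^+$ of $\bfU^+_\K$, and we set
$$\bfU^+=\widetilde\bfU^+\Big/\bigcap_{n>0}(q-1)^n\,\widetilde\bfU^+.$$
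The algebra ${}'\bfU^+$ of \cite{VV} is defined in the same way, with \eqref{R2} replaced by
\begin{equation}\label{R2'}
(q^{-b}z-w)\,\e_i(z)\,\e_j(w)=(z-q^{-b}w)\,\e_j(w)\,\e_i(z).
\end{equation}
For $b=1$ this is \eqref{R2}. For $b=0$ both relations follow from \eqref{R3}.
So ${}'\bfU^+=\bfU^+$ if $Q$ is simply laced.

\subsubsection{The action of symmetric polynomials}\label{sec:action}
Fix a sequence of colours $(i_1,\dots,i_n)$ of total degree $\beta$. We identify the word
$\e_{i_1,m_1}\cdots\e_{i_n,m_n}$ with the monomial $z_1^{m_1}\cdots z_n^{m_n}$, and we give $z_a$
the colour $i_a$. Multiplication of Laurent polynomials then makes $\bfF_\beta$ an
$\SS_\beta$-module. If $f\in\SS_{\alpha+\gamma}$ restricts to $\sum f'\otimes f''$ in
$\SS_\alpha\otimes_\R\SS_\gamma$, then
\begin{equation}\label{coprod}
f\cdot(y'y'')=\sum(f'y')(f''y'')\quad,\quad y'\in\bfF_\alpha,\ y''\in\bfF_\gamma.
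\end{equation}
The same rule holds in $\NK$ by the projection formula. Hence the algebra homomorphism
$$\Phi:\bfF\to\NK\otimes_\R\K\quad,\quad\e_{i,n}\mapsto x_{i,1}^n\in\NK_{\alpha_i}$$
is $\SS_\beta$-linear in degree $\beta$. So is $\psi=\rho\Phi$. By \eqref{shuffle} we have
\begin{equation}\label{psi}
\psi(\e_{i_1,m_1}\cdots\e_{i_n,m_n})=
\sum z_1^{m_1}\cdots z_n^{m_n}\prod_{a<c}\zeta_{i_ai_c}(z_a,z_c),
\end{equation}
where the sum runs over the colour preserving bijections between the $z_a$ and the $x_{j,r}$.

For a homogeneous element $y$ set $D_i(y)=\e_iy-q^{(\alpha_i,\deg y)}y\e_i$. Then
\begin{equation}\label{leibniz}
D_i(yy')=D_i(y)\,y'+q^{(\alpha_i,\deg y)}y\,D_i(y').
\end{equation}
If $(\alpha_i,\deg y)=1-l$, the $q$-binomial theorem gives
\begin{equation}\label{binom}
D_i^l(y)=\sum_{k=0}^l(-1)^k\begin{bmatrix}l\\k\end{bmatrix}_q\e_i^{l-k}\,y\,\e_i^k.
\end{equation}
Thus the coefficients of \eqref{R1}, \eqref{R2}, \eqref{R3} span the submodules generated by
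$$r_{ii}=q^2\e_{i,1}\e_{i,0}-\e_{i,0}\e_{i,1}\quad,\quad
r_{ij}=\zeta_{ji}(w,z)\,\e_i\e_j-\zeta_{ij}(z,w)\,\e_j\e_i\quad,\quad
s_{ij}=D_i^{1-a_{ij}}(\e_j)$$
respectively, where $z=x_{i,1}$ and $w=x_{j,1}$.
By \eqref{coprod}, each $J_\beta$ is an $\SS_\beta$-submodule of $\bfF_\beta$.

\subsubsection{The main theorem}
Here is the precise form of Theorem A.

\begin{theorem}\label{thm:A}\hfill
\begin{itemize}[leftmargin=8mm]
\item[$\mathrm{(a)}$]
The map $\Phi$ induces a surjective $\R$-algebra homomorphism $\phi:\bfU^+\to\NK$.
It takes $\e_{i,n}^{(r)}$ to the class $(x_{i,1}\cdots x_{i,r})^n$ of $\det(V_i)^n$ in
$\NK_{r\alpha_i}$.
\item[$\mathrm{(b)}$]
If $Q$ is simply laced, then $\phi$ is injective and $\widetilde\bfU^+=\bfU^+$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:A}}
We treat in turn the relations, the generators, the passage from $\K$ to $\R$, and the injectivity.

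\subsubsection{Relations}

\begin{proposition}\label{prop:rel}
We have $\Phi(J)=0$.
\end{proposition}

\begin{proof}
By \S\ref{sec:action} it suffices to show that $\Phi$ kills $r_{ii}$, $r_{ij}$ and $s_{ij}$.
We write $\e_i$ for $\Phi(\e_i)$.

\smallskip
\emph{Step $1$ : the quadratic relations.}
The product $(q^2z_1-z_2)(q^{-2}z_1-z_2)$ is symmetric, hence
\begin{equation}\label{rii}
\psi(r_{ii})=\Sym_z\big((q^2z_1-z_2)\,\zeta_{ii}(z_1,z_2)\big)=0.
\end{equation}
Since $\rho$ is bijective in degree $2\alpha_i$, we get $\Phi(r_{ii})=0$.

For $i\neq j$ and $\beta\in\bbN\alpha_i+\bbN\alpha_j$, write $\bar X_\beta=A\oplus B$, where $A$ is
given by the arrows $i\to j$ and $B$ by the arrows $j\to i$. Both subspaces lie in $N_\beta$, and
Koszul resolutions give
\begin{equation}\label{AB}
\rho[\calO_A]=\lambda(B)\quad,\quad\rho[\calO_B]=\lambda(A)\quad,\quad
\lambda(A)\,[\calO_A]=[\calO_{\{0\}}]=\lambda(B)\,[\calO_B].
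\end{equation}
If $\beta=\alpha_i+\alpha_j$, then $\e_i\circ\e_j$ and $\e_j\circ\e_i$ are $[\calO_A]$ and
$[\calO_B]$ up to units of $\SS_\beta$. So \eqref{AB} yields
$\rho(\e_j\circ\e_i)\,\e_i\circ\e_j=\rho(\e_i\circ\e_j)\,\e_j\circ\e_i$, that is,
$\Phi(r_{ij})=0$.

\smallskip
\emph{Step $2$ : the Serre relation for $b\leqslant 1$.}
If $b=0$ then $s_{ij}=r_{ij}$. Let $b=1$ and $\beta=2\alpha_i+\alpha_j$.
Since $V_j$ is a line, the composite $V_i\to V_j\to V_i$ vanishes only if one of the two maps does.
So $N_\beta=A\cup B$, and $[\calO_A]$, $[\calO_B]$ generate $\NK_\beta$ over $\SS_\beta$.
The elements $\lambda(A)=\prod_{a=1}^2(1-z_a/qw)$ and $\lambda(B)=\prod_{a=1}^2(1-w/qz_a)$ of the
factorial ring $\SS_\beta$ are coprime. Therefore \eqref{AB} shows that $\rho$ is injective on
$\NK_\beta$. Now set $g_a=g_{ij}(z_a,w)=(qz_a-w)/(z_a-qw)$. By \eqref{psi},
$$\psi(s_{ij})=\zeta_{ji}(w,z_1)\,\zeta_{ji}(w,z_2)\,
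\Sym_z\Big(\zeta_{ii}(z_1,z_2)\,\big(g_1g_2-(q+q^{-1})g_1+1\big)\Big).$$
This vanishes by \eqref{rii}, because
$$g_1g_2-(q+q^{-1})g_1+1=\frac{(q-q^{-1})\,w\,(q^2z_1-z_2)}{(z_1-qw)(z_2-qw)}.$$

\emph{Step $3$ : the Serre relation for $b\geqslant 2$.}
Let $l=b+1$ and $\beta=l\alpha_i+\alpha_j$. Let $Q^\flat$ be the quiver of type $A_2$ on the ordered
set $\{i,j\}$, and let $\beta^\flat=l\alpha_i+b\alpha_j$.
Let $C$ be the representation of $\bbC^\times$ with weights $q^{-1}q_h$ for $h:i\to j$.
We have $\det C=1$ by normality.
Setting $V^\flat_i=V_i$ and $V^\flat_j=V_j\otimes C$ gives a homomorphism
$G_{\beta,c}\to G_{\beta^\flat,c}$ and an equivariant identification
$\bar X_\beta=\bar X^\flat_{\beta^\flat}$.
The two moment maps agree at $i$, and at $j$ the first is the trace of the second.
Hence $N^\flat_{\beta^\flat}\subset N_\beta$. Restriction of the group and direct image give an
$\R$-linear map $\kappa:\NK^\flat_{\beta^\flat}\to\NK_\beta$.

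Let $1_{r\alpha_i}$ be the class of the structure sheaf of $N_{r\alpha_i}$. By \eqref{eq:HL}
below, it equals $\Phi(\e_i^{(r)})$. For each $k$ we have
$$\kappa\big(1_{(l-k)\alpha_i}\circ 1_{b\alpha_j}\circ 1_{k\alpha_i}\big)=
1_{(l-k)\alpha_i}\circ 1_{\alpha_j}\circ 1_{k\alpha_i}.$$
Indeed, in \eqref{product} the two sides involve the same Grassmannian $G/P$, the same map
$\mu:\bar X_U\to\fraku$ and, since $\det C=1$, the same twist.
By \eqref{binom}, the map $\kappa$ takes $D_i^l(\e_j^{(b)})$ to $D_i^l(\e_j)$.
For $Q^\flat$ we have $D_i^2(\e_j)=0$ by Step 2, hence $D_i^{b+1}(\e_j^b)=0$ by \eqref{leibniz}.
Thus $\Phi(s_{ij})=0$.
\end{proof}

\subsubsection{Generators}
In degree $r\alpha_i$, formula \eqref{psi} is the definition of the Hall-Littlewood polynomials
\cite[III, (1.4), (2.1)]{M}. Namely, if $n_1<\dots<n_s$ and $\nu=(n_s^{r_s},\dots,n_1^{r_1})$, then
\begin{equation}\label{eq:HL}
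\Phi\big(\e_{i,n_1}^{(r_1)}\cdots\e_{i,n_s}^{(r_s)}\big)=P_\nu(x\,;\,q^{-2})\quad,\quad
\Phi(\e_{i,n}^{(r)})=(x_{i,1}\cdots x_{i,r})^n.
\end{equation}

\begin{proposition}\label{prop:gen}
The elements $\Phi(\e_{i,n}^{(r)})$ generate the $\R$-algebra $\NK$.
\end{proposition}

\begin{proof}
The $P_\nu$ span $\SS_{r\alpha_i}$ over $\R$ by \cite[III, (2.7)]{M}, after multiplication by a
power of $x_{i,1}\cdots x_{i,r}$. By induction on $|\beta|$, it is therefore enough to show that
$\NK_\beta$ is the sum of the products $\NK_{\beta-l\alpha_i}\circ\NK_{l\alpha_i}$ with
$l\geqslant 1$, for each $\beta\neq 0$.

For a representation $x$, let $x^{out}_i:V_i\to\bigoplus_{h:i\to j}V_j$ be the map with components
$x_h$. Let $N_\beta^{\geqslant l}\subset N_\beta$ be the closed subset where
$\dim\Ker x^{out}_i\geqslant l$, and set
$N_\beta^l=N_\beta^{\geqslant l}\setminus N_\beta^{\geqslant l+1}$.
By nilpotence, the sets $N_\beta^{\geqslant 1}$ cover $N_\beta$ as $i$ varies, so their
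Grothendieck groups span $\NK_\beta$.
Fix $i$ and $1\leqslant l\leqslant\beta_i$. Set $\alpha=\beta-l\alpha_i$, and take a flag
$V\supset W$ with $\dim W=l\alpha_i$. The map $p$ takes its values in $N_\beta^{\geqslant l}$.
By the localization sequence and descending induction on $l$, it suffices to show that the composite
\begin{equation}\label{onto}
\NK_\alpha\otimes_\R\NK_{l\alpha_i}=\G_0^{L_c}(N_\alpha)\longrightarrow
\G_0^{G_c}(N_\beta^{\geqslant l})\longrightarrow\G_0^{G_c}(N_\beta^l)
\end{equation}
of the product and the open restriction is surjective.

Let $N_P^0\subset N_P$ be the inverse image of the open subset $N_\alpha^0$ of $N_\alpha$.
Over $N_\beta^l$, the map $p$ is an isomorphism $G\times_PN_P^0\to N_\beta^l$, whose inverse is
given by $\Ker x^{out}_i$. The fiber of $Z_P$ at $x\in N_\alpha$ is the space of linear maps
$y:\bigoplus_{h:i\to j}V_j\to W$. Up to a sign on each summand, $\mu$ takes $y$ to $y\,x^{out}_i$.
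Over $N_\alpha^0$ this is a surjection of vector bundles, because $x^{out}_i$ is injective.
So $N_P^0\to N_\alpha^0$ is a vector bundle, and $\Kos(\mu)\otimes\varpi^*$ is the pullback to it.
Up to the unit $\Omega$, the map \eqref{onto} is thus the restriction to $N_\alpha^0$, which is
surjective, followed by the Thom and induction isomorphisms.
\end{proof}

\subsubsection{Freeness}
The following general fact is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:BB}
Let $M$ be a smooth quasi-projective variety with an action of $G'\times\T$, where $G'$ is connected
reductive and $\T$ is a torus. Let $\sigma$ be a cocharacter of $\T$ with $M^\sigma=M^\T$.
Assume that the set $Y$ of all points $x$ such that $\sigma(s)x$ has a limit as $s\to\infty$ is
a projective subvariety. Then $\G_0^{G'\times\T}(Y)$ is a free $\R_\T$-module.\qed
\end{lemma}

\begin{proposition}\label{prop:free}
The $\R$-module $\NK_\beta$ is free.
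\end{proposition}

\begin{proof}
Let $V'$ be a second copy of $V$, with automorphism group $G'$.
Consider the triples $(x,\mathsf i,\mathsf j)$ in $\bar X_\beta\times\Hom(V',V)\times\Hom(V,V')$
with $\mu(x)+\mathsf i\mathsf j=0$. Such a triple is stable if $\Ker\mathsf j$ contains no nonzero
subrepresentation of $x$. We recall the basic properties of quiver varieties,
see \cite[\S3]{N98}, \cite[\S2]{L98}.
The group $G$ acts freely on the stable triples. The quotient $\frakM$ is smooth, and projective
over the affine quotient $\frakM_0$ of the variety of all triples.
The fiber $\frakL$ at $0$ consists of the stable triples with $x\in N_\beta$ and $\mathsf i=0$.

Let $\T=(\bbC^\times)^2$, with coordinates $q$ and $t$, act on $x_h$, $\mathsf i$, $\mathsf j$
through $q_ht$, $q^2t$, $t$. Set $\sigma(s)=(s,s^m)$. For $m$ large, we have
$\frakM^\sigma=\frakM^\T$, and $\sigma$ has positive weights on $x$, $\mathsf i$, $\mathsf j$.
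Then $0$ is the only point of $\frakM_0$ with a limit as $s\to\infty$. Hence $Y=\frakL$, and
$\G_0^{G'\times\T}(\frakL)$ is free over $\R[t,t^{-1}]$ by Lemma \ref{lem:BB}.
The localization sequence of $\frakL\times\{0\}\subset\frakL\times\bbA^1$, with $\T$ acting on
$\bbA^1$ through $t$, identifies $\G_0^{G'_c}(\frakL)$ with the quotient of this module by $t-1$.
So $\G_0^{G'_c}(\frakL)$ is free over $\R$.

Forgetting $\mathsf j$ gives a smooth morphism of stacks $[\frakL/G'_c]\to[N_\beta/G_c]$.
It is an isomorphism on the open substack where $\mathsf j$ is invertible.
So the pullback makes $\NK_\beta$ a direct summand of $\G_0^{G'_c}(\frakL)$.
Since $\R$ is a principal ideal domain, this summand is free.
\end{proof}

\subsubsection{Injectivity}
In this section $Q$ is simply laced. Set $I=\Ker\psi$.
We have $J\subset I$ by Proposition \ref{prop:rel}.

\begin{proposition}\label{prop:inj}
We have $I=J$.
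\end{proposition}

We begin with three lemmas.

\begin{lemma}\label{lem:low}
If $|\beta|\leqslant 2$ then $I_\beta=J_\beta$.
\end{lemma}

\begin{proof}
This is clear if $|\beta|\leqslant 1$. For $i\neq j$, the map $\psi$ takes $f\e_i\e_j+f'\e_j\e_i$ to
$f\zeta_{ij}(z,w)+f'\zeta_{ji}(w,z)$. The two kernels are coprime, so $r_{ij}$ generates
$I_{\alpha_i+\alpha_j}$. An element $f(z_1,z_2)$ of $\bfF_{2\alpha_i}$ lies in $I$ if and only if
$(q^{-2}z_1-z_2)f$ is symmetric. In this case $f$ is a symmetric multiple of $q^2z_1-z_2=r_{ii}$.
\end{proof}

\begin{lemma}\label{lem:nil}
Each element of the subalgebra of $\bfU^+_\K$ generated by the $\e_{j,n}$ with $n\geqslant 1$ is
killed by a power of $D_i$.
\end{lemma}

\begin{proof}
By \eqref{leibniz}, the elements killed by a power of $D_i$ form a subalgebra.
It contains $\e_{j,n}$ for $j\neq i$ by \eqref{R3}. Relation \eqref{R1} gives $D_i(\e_{i,1})=0$ and
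$D_i(\e_{i,n+1})=q^2\e_{i,1}\e_{i,n}-\e_{i,n}\e_{i,1}$. So it contains $\e_{i,n}$ for all
$n\geqslant 1$, by induction.
\end{proof}

Fix a vertex $i$ and a new variable $u$. In each degree $\beta$ we consider the series
\begin{equation}\label{theta}
\Theta_i(u)=\sum_{m\geqslant 0}\Theta_{i,m}u^m=
\frac{\prod_{j\,:\,a_{ij}=-1}\prod_r(1-u/qx_{j,r})}{\prod_r(1-u/x_{i,r})(1-u/q^2x_{i,r})}
\in\SS_\beta[\![u]\!].
\end{equation}
By \eqref{coprod}, the map $y\mapsto\Theta_i(u)y$ is multiplicative.
In degree $\alpha_j$, formula \eqref{g} gives
\begin{equation}\label{difference}
q^{a_{ij}}\,\Theta_i(q^2u)=g_{ij}(u,x_{j,1})\,\Theta_i(u).
\end{equation}
Let $\widehat\bfF$ be the algebra obtained from $\bigoplus_\beta\bfF_\beta(\!(u)\!)$ by adjoining a
skew polynomial variable $E$ with
\begin{equation}\label{E}
E\,y(u)=q^{(\alpha_i,\beta)}\,y(q^2u)\,E\quad,\quad y(u)\in\bfF_\beta(\!(u)\!).
\end{equation}
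Define $\widehat\bfU$ from $\bfU^+_\K$ in the same way. Consider the $\K$-algebra homomorphism
$$\Delta:\bfF\to\widehat\bfF\quad,\quad\e_{j,n}\mapsto\Theta_i(u)\,\e_{j,n}+\delta_{ij}\,u^nE.$$
For $y\in\bfF_\beta$ write $\Delta(y)=\sum_k\Delta_k(y)E^k$. Then
$\Delta_k(y)\in\bfF_{\beta-k\alpha_i}(\!(u)\!)$ and $\Delta_0(y)=\Theta_i(u)y$.

\begin{lemma}\label{lem:Delta}\hfill
\begin{itemize}[leftmargin=8mm]
\item[$\mathrm{(a)}$] We have $\Delta_k(I)\subset I(\!(u)\!)$ for all $k$.
\item[$\mathrm{(b)}$] The map $\Delta$ descends to an algebra homomorphism
$\bfU^+_\K\to\widehat\bfU$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $u_s=q^{2s-2}u$. Let $y=\e_{i_1,m_1}\cdots\e_{i_n,m_n}$. Expand $\Delta(y)$, and move each $E$
to the right by \eqref{E} and \eqref{difference}. We get
$$\Delta_k(y)=\Theta_i(u)\sum_{a_1<\dots<a_k}\ \prod_{s=1}^k
\Big(u_s^{m_{a_s}}\prod_{c>a_s}g_{i,i_c}(u_s,z_c)\Big)\cdot y_{a_1,\dots,a_k}.$$
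Here the $a_s$ are positions of colour $i$, the index $c$ runs over the other positions, and
$y_{a_1,\dots,a_k}$ is the word $y$ with the letters in positions $a_1,\dots,a_k$ deleted.

Now substitute $u_1,\dots,u_k$ for $k$ variables of colour $i$ in \eqref{psi}.
No denominator vanishes. Since $\zeta_{ii}(u_{s+1},u_s)=0$, the only terms which survive are those
in which $u_1,\dots,u_k$ occupy increasing positions $a_1<\dots<a_k$.
In such a term, the factor linking $u_s$ to $z_c$ is $\zeta_{i_c,i}(z_c,u_s)$ if $c<a_s$, and it is
$g_{i,i_c}(u_s,z_c)\,\zeta_{i_c,i}(z_c,u_s)$ if $c>a_s$. Comparing the two sums, we get
$$\Theta_i(u)\;\psi(y)(x,u_1,\dots,u_k)=
\prod_{s<s'}\zeta_{ii}(u_s,u_{s'})\prod_{s,j,r}\zeta_{ji}(x_{j,r},u_s)\cdot\psi(\Delta_k(y))$$
in $\K(x)(\!(u)\!)$, where $x$ stands for the remaining variables.
By linearity this holds for all $y\in\bfF_\beta$. The products on the right are nonzero,
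which proves (a).

The ideal $J$ is generated by elements $y\in J_\beta\subset I_\beta$ with $|\beta|\leqslant 3$.
For such an element, $\Delta_0(y)$ lies in $J(\!(u)\!)$ because $J_\beta$ is an
$\SS_\beta$-submodule. For $k\geqslant 1$, so does $\Delta_k(y)$, by (a) and Lemma \ref{lem:low}.
This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:inj}$]
Suppose that $I_\beta\neq J_\beta$, with $|\beta|$ minimal. Then $\beta\neq 0$.
Choose a nonzero element $y$ of $I_\beta/J_\beta\subset\bfU^+_\K$.
Multiplying $y$ by a power of the unit $\prod_{j,r}x_{j,r}$, we may assume that it lies in the
subalgebra of Lemma \ref{lem:nil}. Choose $n$ such that $D_i^n(y)=0$ for all $i$.

Fix $i$, and set $c=(\alpha_i,\beta)$. By Lemma \ref{lem:Delta}(a) and minimality, we have in
$\widehat\bfU$
$$\Delta(y)=\Theta_i(u)\,y\quad,\quad\Delta(\e_i)=\Theta_i(u)\,\e_i+E.$$
The operator $D_i^n$ acts on $y$ as $\prod_{k=0}^{n-1}(\ell-q^{c+2k}\ell')$, where $\ell$ and
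$\ell'$ are the left and right multiplications by $\e_i$.
Apply $\Delta$ to the equation $D_i^n(y)=0$, and take the coefficient of $E^n$.
By \eqref{E}, we get
$$q^{nc}\sum_{m\geqslant 0}\ \prod_{k=0}^{n-1}(q^{2m}-q^{2k})\;\Theta_{i,m}\,y\;u^m=0.$$
Therefore $\Theta_{i,m}\,y=0$ for all $i$ and all $m\geqslant n$.

The annihilator of $y$ is a proper ideal of $\SS_\beta\otimes_\R\K$. By the Nullstellensatz it
vanishes at some point $(x_{j,r})$, whose coordinates are nonzero elements of an algebraic closure
of $\K$. At this point each $\Theta_i(u)$ is a polynomial in $u$.
The denominator in \eqref{theta} vanishes at $u=q^2x_{i,r}$, hence so does the numerator.
This means that $qx_{i,r}=x_{j,r'}$ for some $j$, $r'$.
So the finite nonempty set $\{x_{i,r}\}$ is stable under multiplication by $q$.
This is impossible, since $q$ is not a root of unity.
\end{proof}

\subsubsection{End of the proof}
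By Proposition \ref{prop:rel}, the map $\Phi$ is defined on $\bfU^+_\K$.
By Proposition \ref{prop:free}, its target $\NK\otimes_\R\K$ contains $\NK$, and
$\bigcap_n(q-1)^n\NK=0$. By \eqref{eq:HL} and Proposition \ref{prop:gen}, we have
$\Phi(\widetilde\bfU^+)=\NK$. So $\Phi$ induces the surjection $\phi$ in (a).
If $Q$ is simply laced, then $\psi=\rho\Phi$ is injective on $\bfU^+_\K$ by
Proposition \ref{prop:inj}. Hence the composite $\widetilde\bfU^+\to\bfU^+\to\NK$ is injective,
which proves (b).\qed

\smallskip

As $\psi$ is injective and $\phi$ is surjective, we also recover the following.

\begin{corollary}
If $Q$ is simply laced, then $\rho$ is injective. In particular $\NK_\beta$ is a torsion free
$\SS_\beta$-module.\qed
\end{corollary}

\subsection{The case of multiple edges}
We now prove Proposition B. Fix $i\neq j$ with $b=-a_{ij}\geqslant 2$, set
$\beta=\alpha_i+\alpha_j$, and keep the notation of \eqref{AB}.
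We have $N_\beta=A\cup B$. Restricting to the open subset $A\setminus\{0\}$ and setting $q=1$ gives
a map
$$\NK_\beta\longrightarrow\SS_\beta/(\lambda(A),q-1)=\bbQ[z^{\pm1},w^{\pm1}]/(z-w)^b.$$
For $f\in\NK_{\alpha_i}$ and $g\in\NK_{\alpha_j}$, it takes $g\circ f$ to $0$, and $f\circ g$ to
$f(z)g(w)$ times a fixed unit. This holds whatever the normalization of the twist.

Suppose that there is a surjective graded $\R$-algebra homomorphism ${}'\bfU^+\to\NK$.
Let $f_m(z)$ and $g_n(w)$ be the images of $\e_{i,m}$ and $\e_{j,n}$ modulo $q-1$.
They span $\bbQ[z^{\pm1}]$ and $\bbQ[w^{\pm1}]$ respectively. Relation \eqref{R2'} yields
$$f_{m+1}(z)\,g_n(w)\equiv f_m(z)\,g_{n+1}(w)\mod (z-w)^2.$$
Choose $n$ with $g_n\neq 0$, and set $\theta=g_{n+1}/g_n$.
Setting $z=w$, before and after differentiating in $z$, gives $f_{m+1}=\theta f_m$ and
$f'_{m+1}=\theta f'_m$ for all $m\in\bbZ$. Hence $\theta$ is constant, and the $f_m$ span a space of
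dimension at most one. This is a contradiction.

For the second claim, note that $\psi$ kills \eqref{R2'} by \eqref{g}, and it kills \eqref{R1} and
\eqref{R3} by Proposition \ref{prop:rel}. The images of the divided powers generate $\rho(\NK)$ by
Proposition \ref{prop:gen}. Finally $\bigcap_n(q-1)^n\SS_\beta=0$ for all $\beta$.
So $\psi$ induces a surjection ${}'\bfU^+\to\rho(\NK)$.\qed

\appendix

\section{Proof of Lemma \ref{lem:BB}}\label{app:A}
Write $\G_0$ for $\G_0^{G'\times\T}$. Let $Z_1,\dots,Z_n$ be the components of $M^\T$, and let $Y_k$
be the set of points whose limit lies in $Z_k$. These sets are stable under $G'\times\T$.
By the theorem of Bia{\l}ynicki-Birula \cite{BB73}, \cite{BB76}, we have the following.
\begin{itemize}[leftmargin=8mm]
\item The $Y_k$ are smooth and locally closed. For a suitable numbering, each
$Y_{\leqslant k}=Y_1\cup\dots\cup Y_k$ is closed.
\item The weights of $\sigma$ on the normal bundle $\nu_k$ of $Y_k$ in $M$ are positive along $Z_k$.
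\item Locally on $Z_k$, the variety $Y_k$ is the spectrum of a polynomial algebra, graded by
$\sigma$, with generators of positive degrees.
\end{itemize}
Adjoining these generators one degree at a time writes $Y_k\to Z_k$ as a tower of equivariant torsors
under vector bundles. So the restriction to $Z_k$ is an isomorphism
$$\G_0(Y_k)=\G_0(Z_k)=\G_0^{G'}(Z_k)\otimes_\bbQ\R_\T.$$
This $\R_\T$-module is free, and it is graded by the weight of $\sigma$.
The multiplication by $\lambda(\nu_k)$ is the identity plus terms which lower the degree,
so it is injective.

We claim that the direct image $\G_0(Y_{\leqslant k})\to\G_0(M)$ is injective for each $k$.
Let $\xi$ be in the kernel. The variety $Y_k$ is closed in the open set $M\setminus Y_{<k}$, so the
self-intersection formula gives $\lambda(\nu_k)\,\xi|_{Y_k}=0$. Hence $\xi|_{Y_k}=0$.
Thus $\xi$ comes from $\G_0(Y_{<k})$, and it vanishes by induction on $k$. This proves the claim.

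It follows that the localization sequences
$$0\to\G_0(Y_{<k})\to\G_0(Y_{\leqslant k})\to\G_0(Y_k)\to 0$$
are exact on the left as well. So $\G_0(Y)$ is an iterated extension of free $\R_\T$-modules,
and it is free.\qed

\end{document}
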